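\documentclass[leqno,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cc}{\mathrm{curl}^{\T}\mathrm{curl}\,}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Failure of the infinite hierarchy conjecture]{Twisting of thin cylinders and the failure of the infinite hierarchy conjecture for elastic shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal E^h$ be the nonlinear elastic energy of a shell of thickness $h$. Lewicka and Pakzad conjectured that for $2<\beta<4$ the $\Gamma$-limit of $h^{-\beta}\mathcal E^h$ is governed by higher order infinitesimal isometries, and changes only at the exponents $2+\frac{2}{N-1}$. We disprove this conjecture.

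We compute the $\Gamma$-limits, for all $2<\beta<4$, for cylindrical shells with flat generators. A generator on which the curvature vanishes to order $m$ produces the critical exponent $4-\frac{5}{m+4}$. Above this exponent the generator twists freely, below it the twist is forbidden, and at it a new model with a quartic energy appears. The graph of $y^4$ is thus a counterexample. We also obtain a smooth shell with infinitely many distinct limiting models, a $\mathcal C^3$ shell whose models are pairwise distinct for $\beta\in[3,4)$, and a $\mathcal C^2$ shell which has no $\Gamma$-limit for any $\beta\in(2,4)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with two questions about a thin elastic body whose energy scales as the power $h^\beta$ of its thickness:
\begin{itemize}
\item[(i)] At which exponents $\beta$ can the limiting two-dimensional model change?
\item[(ii)] Does a limiting model always exist?
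\end{itemize}

For plates and $\beta\geq 2$, the hierarchy of Friesecke, James and M\"uller \cite{FJM02,FJM06} has the two critical exponents $2$ and $4$. For prestrained films, Lewicka \cite{Lew}, continuing \cite{LP11,BLS,LRR}, showed that an infimum of the energy which is $\mathcal O(h^2)$ can scale only with an even power of $h$, and derived the $\Gamma$-limit at each such power. For shells of arbitrary shape, the limit is known when $\beta=2$ \cite{FJMM} and when $\beta\geq4$ \cite{LMP1}.

The range between the Kirchhoff and the von K\'arm\'an scalings is the subject of the \emph{infinite hierarchy conjecture}, posed by Lewicka and Pakzad in 2009 \cite[Section 7]{LP}. It concerns compact $\mathcal C^{1,1}$ surfaces with Lipschitz boundary. With $\beta_N=2+\frac2{N-1}$, it states that for $\beta\in(\beta_{N+1},\beta_N)$ the limit is the linearised bending energy on suitably regular infinitesimal isometries of order $N$, and that a stretching term is added at $\beta=\beta_{N+1}$. Whatever regularity is meant, the conjecture asserts that the limit exists and is independent of $\beta$ in each of the intervals $(3,4)$, $(\frac83,3)$, $(\frac52,\frac83),\ldots$

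The evidence comes from plates \cite{FJM06}, elliptic surfaces \cite{LMP2}, developable surfaces without flat points \cite{HLP}, hyperbolic surfaces \cite{Yao}, and some surfaces of mixed type \cite{CY}. In these works isometries of low order are matched to isometries of high order, so that the hierarchy collapses. To our knowledge, no shell with free boundary has been shown to change its model inside $(2,4)$.

We show that both assertions of the conjecture fail, and already for convex cylinders over a rectangle. Every $\beta\in[3,4)$ is a critical exponent of some shell. Infinite hierarchies of models do exist, but not the predicted one. In the regularity class of the conjecture, the limit may fail to exist at all $\beta\in(2,4)$ at once.

\subsection{Cylindrical shells and their energies}

Let $\omega=I\times J$, where $I=(-L,L)$ and $J$ is a bounded open interval. We write $x'=(x,s)\in\omega$ and $\Omega^h=\omega\times(-\frac h2,\frac h2)$. Let $\gamma:\bar J\to\{0\}\times\R^2$ be a simple arc of unit speed, with normal $\vec n=e_1\times\gamma'$ and continuous curvature $\kappa$, so that $\gamma''=\kappa\vec n$. Define:
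$$y_0(x,s)=xe_1+\gamma(s),\qquad B_0=[e_1,\gamma',\vec n]\in SO(3),\qquad G=\mathrm{diag}\big(1,(1-x_3\kappa)^2,1\big).$$
The map $y_0+x_3\vec n$ parametrises a shell, and $G$ is the induced metric. As in \cite{Lew}, we work with:
$$\mathcal E^h(u)=\frac1h\int_{\Omega^h}W\big((\nabla u)G^{-1/2}\big),\qquad u\in W^{1,2}(\Omega^h,\R^3).$$
The Borel density $W:\R^{3\times3}\to[0,\infty]$ is frame invariant, vanishes on $SO(3)$, is $\mathcal C^2$ near $SO(3)$, and obeys $W\geq c\,\dist^2(\cdot,SO(3))$. For isotropic $W$, the functional $\mathcal E^h$ is the shell energy of \cite{LP}, up to a factor $1+\mathcal O(h)$. We set:
\begin{gather*}
\mathcal Q_3(F)=D^2W(Id_3)(F,F),\qquad \mathcal Q_2(H)=\min\{\mathcal Q_3(F);\ F_{2\times2}=H\},\\
q_1=\min\{\mathcal Q_2(H);\ H_{11}=1\},\qquad q_2=\mathcal Q_2(e_2\otimes e_2).
\end{gather*}
Both forms see only the symmetric part of their argument, on which they are positive definite.

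Given $\beta\in(2,4)$, the displacement associated with a deformation $u^h$ is:
$$V^h=\frac1\e\fint_{-h/2}^{h/2}(u^h-y_0)\dd x_3,\qquad\mbox{where }\ \e=h^{\beta/2-1},\ \mbox{ so that }\ h^\beta=\e^2h^2.$$
All $\Gamma$-limits refer to the convergence of $V^h$ in $W^{1,2}(\omega,\R^3)$. The infinitesimal isometries and their linearised curvatures are:
$$\mathcal V=\big\{V\in W^{2,2}(\omega,\R^3);\ ((\nabla y_0)^\T\nabla V)_\sym=0\big\},\qquad K_{ij}=\langle\partial_{ij}V,\vec n\rangle.$$
Each $V\in\mathcal V$ has the form $\nabla V=A\nabla y_0$ with $A\in W^{1,2}(\omega,so(3))$. Writing $a\wedge b=a\otimes b-b\otimes a$, the symmetry of $\nabla^2V$ gives:
\begin{equation}\label{dA}
B_0^\T(\partial_iA)B_0=K_{i1}\,e_3\wedge e_1+K_{i2}\,e_3\wedge e_2 .
\end{equation}
This system is solvable exactly when $\mathrm{curl}\,K=0$ and $\kappa K_{11}=0$. If $\kappa\neq0$ almost everywhere, it follows that:
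\begin{equation}\label{K}
K=\begin{bmatrix}0&\tau(s)\\ \tau(s)&\mu(s)+x\tau'(s)\end{bmatrix},\qquad\tau\in W^{1,2}(J),\quad\mu\in L^2(J).
\end{equation}
Conversely, every such pair $(\tau,\mu)$ determines $V$ up to an infinitesimal rigid motion. We call $\tau(s)$ the \emph{twist} of the generator $I\times\{s\}$.

\subsection{Statement of the results}

We say that $s_0\in J$ is a zero of $\kappa$ of \emph{order} $m\in[1,\infty)$ if near $s_0$:
\begin{equation}\label{order}
\kappa(s)=g(s-s_0)\lambda(s),\qquad g(t)=c_\pm|t|^m\ \mbox{ for }\pm t\geq0,
\end{equation}
with $c_\pm\neq0$, $\lambda$ smooth and $\lambda(s_0)=1$. We call $\kappa\in\mathcal C(\bar J)$ \emph{admissible} if it is smooth on $\bar J\setminus\{\kappa=0\}$, and if its zero set is of one of two kinds:
\begin{itemize}
\item a finite set of zeros $s_j$ of orders $m_j$;
\item a sequence of zeros $s_j$ of orders $m_j$ with $\sup_j m_j=\infty$, together with its limit $s_\infty\in\bar J$.
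\end{itemize}
In particular, every analytic $\kappa$ that does not vanish on $\partial J$ is admissible. We put:
$$\beta^*(m)=4-\frac5{m+4}.$$

Let $\mathcal A$ be the space of pairs $(\Phi,E)$ of functions of $(x,t)\in I\times\R$, such that $\Phi\in W^{2,2}_{loc}(\R,L^2(I))$ and $\Phi_{tt},E\in L^2(I\times\R)$. To $g$ as in (\ref{order}) we assign the constant:
\begin{equation}\label{cell}
\begin{split}
&c(g)=\inf\big\{\mathcal J(\Phi,E);\ (\Phi,E)\in\mathcal A,\ \ g\,\Phi_{xx}+E_{tt}=1\big\},\\
&\mbox{where }\ \mathcal J(\Phi,E)=\int_{I\times\R}\frac{q_1}2E^2+\frac{q_2}{24}\Phi_{tt}^2 .
\end{split}
\end{equation}
The constraint is understood in distributions, and Lemma \ref{lemcell} gives $0<c(g)<\infty$. The limiting functional is:
\begin{equation}\label{Ibeta}
\mathcal I_\beta(V)=\frac1{24}\int_\omega\mathcal Q_2(K)\ +\sum_{j:\ \beta^*(m_j)=\beta}c(g_j)\,\tau(s_j)^4,
\end{equation}
if $V\in\mathcal V$ and $\tau(s_j)=0$ for all $j$ with $\beta^*(m_j)>\beta$. Otherwise $\mathcal I_\beta(V)=+\infty$.

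\begin{thm}\label{teo1}
Let $\kappa$ be admissible, let $2<\beta<4$, and assume that $\mathcal E^h(u^h)\leq Ch^\beta$. Then:
\begin{itemize}
\item[(i)] After composing each $u^h$ with a rigid motion, a subsequence of $V^h$ converges in $W^{1,2}(\omega,\R^3)$.
\item[(ii)] If $V^h\to V$ in $W^{1,2}(\omega,\R^3)$, then $\displaystyle\liminf_{h\to0}h^{-\beta}\mathcal E^h(u^h)\geq\mathcal I_\beta(V)$.
\end{itemize}
\end{thm}

The lower bound is attained, so that $\mathcal I_\beta$ is the $\Gamma$-limit:

\begin{thm}\label{teo2}
Let $\kappa$ be admissible and $2<\beta<4$. For every $V\in\mathcal V$ there are deformations $u^h$ with $V^h\to V$ in $W^{1,2}(\omega,\R^3)$ and $h^{-\beta}\mathcal E^h(u^h)\to\mathcal I_\beta(V)$.
\end{thm}

\begin{cor}\label{cor3}
The infinite hierarchy conjecture is false. More precisely:
\begin{itemize}
\item[(i)] For the surface $\{(x,y,y^4);\ |x|<L,\ |y|<1\}$, the $\Gamma$-limits in the three ranges $2<\beta<\frac{19}6$, $\beta=\frac{19}6$ and $\frac{19}6<\beta<4$ are distinct.
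\item[(ii)] For every $\beta_0\in[3,4)$ there is a convex cylinder whose $\Gamma$-limit changes at $\beta_0$ and at no other point of $(2,4)$.
\item[(iii)] There is a convex $\mathcal C^\infty$ cylinder with infinitely many distinct $\Gamma$-limits. They change at the exponents $4-\frac5{2k+4}$, for $k=1,2,\ldots$
\item[(iv)] There is a convex $\mathcal C^3$ cylinder whose $\Gamma$-limits for $\beta\in[3,4)$ are pairwise distinct.
\end{itemize}
\end{cor}

Our last result contradicts the conjecture at each of its levels $N\geq2$.

\begin{thm}\label{teo4}
There is a strictly convex $\mathcal C^2$ cylinder, smooth away from one generator, such that $h^{-\beta}\mathcal E^h$ does not $\Gamma$-converge for any $\beta\in(2,4)$. At one fixed $V\in\mathcal V$ and for all these $\beta$, the lower $\Gamma$-limit is finite and the upper $\Gamma$-limit is infinite.
\end{thm}

Some comments are in order:
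\begin{itemize}
\item[(i)] The exponent $\beta^*(m)$ has the following origin. A twist $\e\tau$ creates the Gauss curvature $-\e^2\tau^2$. Removing it requires a correction with $\kappa w_{xx}=\tau^2$, which is singular at a flat generator. Suppressing the correction in a layer of width $\ell$ costs $\e^4\tau^4(\ell^5+h^2\ell^{-2m-3})$. The optimal width is $\ell=h^{1/(m+4)}$, and the cost is then comparable to $\e^2h^2$ exactly when $\beta=\beta^*(m)$.
\item[(ii)] The underlying geometry is classical: on a smooth developable strip the torsion must vanish together with the curvature, see \cite{RR}. The operator in (\ref{cell}) is that of the linear semi-membrane theory, which for $\kappa\neq0$ gives the familiar width $h^{1/4}$, see \cite{TS}. The main difficulty lies in the nonlinear lower bound. Dimples much smaller than the layer have exactly the scaling needed to relax the constraint, and they must be excluded.
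\item[(iii)] Since $h^2=o(\e h)$, nothing changes when $G$ is perturbed by $\mathcal O(x_3^2)$. The results thus also apply to films with non-immersable prestrain. The quantisation of the infimum in \cite{Lew} has no counterpart for the $\Gamma$-limits below $\beta=4$.
\item[(iv)] Corollary \ref{cor3} (iv) and Theorem \ref{teo4} use surfaces of finite smoothness. We do not decide whether the conjecture holds under the two simultaneous restrictions that the surface is $\mathcal C^\infty$ and that $\beta<3$.
\end{itemize}

\subsection{Outline of the proofs}

In section \ref{sec2} we prove compactness and pass to two-dimensional quantities, by the methods of \cite{FJM06,LMP1}. Section \ref{sec3} is the core of the paper. There we derive a Monge--Amp\`ere equation in the layer around a flat generator, and test it in its very weak form, as was done for cones in \cite{Olb}. A Caccioppoli inequality that is quadratic in the local bending energy shows that the defect measure is atomic, in the manner of \cite{Lions}. The equation itself then excludes atoms. Section \ref{sec4} completes the lower bound and studies (\ref{cell}). In section \ref{sec5} we build recovery sequences from approximate solutions of the Gauss--Codazzi equations. The examples are given in section \ref{sec6}.

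\subsection{Notation}

We write $F_{2\times2}$ for the principal minor of $F\in\R^{3\times3}$, $F_{3\times2}$ for its first two columns, and $H^*$ for the extension of $H\in\R^{2\times2}$ by zeros. The symbol $\mathcal O_p$ denotes any family bounded in $L^p$, and $\|\cdot\|$ is the $L^2$ norm. Constants $C$ do not depend on $h$, and subsequences are not relabelled. For a symmetric field $H$ we put $\cc H=\partial_{22}H_{11}-2\partial_{12}H_{12}+\partial_{11}H_{22}$. This operator annihilates symmetric gradients, and:
\begin{equation}\label{weakdet}
\det\nabla^2f=-\tfrac12\,\cc(\nabla f\otimes\nabla f).
\end{equation}

\section{A proof of Theorem \ref{teo1}: compactness and reduction to the midsurface}\label{sec2}

Until the end of the proof of Theorem \ref{teo1} we assume that $\mathcal E^h(u^h)\leq C\e^2h^2$. We use the approximation estimate of \cite{FJM02,FJM06}, in its version for $\mathcal C^{1,1}$ shells \cite[Appendix A]{LMP1}. If $h^{-2}\mathcal E^h(u^h)$ is small, there is $R^h\in W^{1,2}(\omega,SO(3))$ with:
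$$\frac1h\int_{\Omega^h}\big|(\nabla u^h)G^{-1/2}-R^hB_0\big|^2+h^2\int_\omega|\nabla R^h|^2\leq C\mathcal E^h(u^h).$$
Put $B^h=R^hB_0$ and $A^h=\e^{-1}(R^h-Id_3)$. Define $Z^h$, which is bounded in $L^2(\Omega^1)$, by:
\begin{equation}\label{Z}
\nabla u^h(x',hx_3)=B^h(Id_3+\e hZ^h)\,\mathrm{diag}(1,1-hx_3\kappa,1).
\end{equation}
For any field $Z$ depending on $x_3\in(-\frac12,\frac12)$, we denote its moments by $Z_0=\int Z\dd x_3$ and $Z_1=12\int x_3Z\dd x_3$. Averaging (\ref{Z}) gives:
\begin{equation}\label{gradV}
\nabla V^h=A^h\nabla y_0+hB^h(Z_0^h)_{3\times2}+h^2\mathcal O_2.
\end{equation}

By Poincar\'e's inequality, we may rotate $u^h$ so that $A^h$ is bounded in $W^{1,2}$, and translate it so that $\int V^h=0$. Then (\ref{gradV}) proves Theorem \ref{teo1} (i).

Assume from now on that $V^h\to V$ in $W^{1,2}$. By (\ref{gradV}), the first two columns of $B^h-B_0$ are $\e\mathcal O_2$, and hence so is the third. Thus $A^h$ is bounded in $W^{1,2}$. Its weak limit $A$ satisfies $\nabla V=A\nabla y_0$, and it is skew because:
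\begin{equation}\label{Asym}
2A^h_\sym=-\e(A^h)^\T A^h .
\end{equation}
Consequently $V\in\mathcal V$.

Let $\varrho_r$ be a radial mollifier at the scale $r$. Define $U^h$ and its strain $\mathbb S^h$ by:
\begin{equation}\label{strain}
U^h=V^h*\varrho_h,\qquad h\,\mathbb S^h=\big((\nabla y_0)^\T\nabla U^h\big)_\sym+\frac\e2(\nabla U^h)^\T\nabla U^h.
\end{equation}
We write $f\simeq\tilde f$ when $f-\tilde f=\e\mathcal O_1+h\mathcal O_2+h\nabla\mathcal O_2$ on every $\omega'\Subset\omega$. This relation is preserved under multiplication by a fixed Lipschitz function.

\begin{lemma}\label{lemred}
On each $\omega'\Subset\omega$ and for each $2\leq q<\infty$:
$$\|U^h\|_{W^{2,2}}+\|\mathbb S^h\|_{L^2}\leq C,\qquad\|\mathbb S^h\|_{L^4}\leq Ch^{-1/2},\qquad\|\nabla U^h\|_{L^\infty}\leq Ch^{-2/q}.$$
Moreover, $\mathbb S^h\simeq(Z^h_0)_{2\times2,\sym}$ and $\langle\nabla^2U^h,\vec n\rangle\simeq-(Z_1^h)_{2\times2}$.
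\end{lemma}

\begin{proof}
{\bf 1.} By (\ref{gradV}), $\nabla V^h$ is the sum of $A^h\nabla y_0$, which is bounded in $W^{1,2}$, and of $h\mathcal O_2$. The usual convolution estimates yield both bounds on $U^h$, together with:
$$\nabla U^h=A^h\nabla y_0+hH^h,\qquad\|H^h\|_{L^q}\leq Ch^{2/q-1}.$$
Since $\nabla y_0+\e\nabla U^h=B^h_{3\times2}+\e hH^h$, we get:
$$\mathbb S^h=\big((B^h_{3\times2})^\T H^h\big)_\sym+\frac{\e h}2(H^h)^\T H^h,$$
and the bounds on $\mathbb S^h$ follow. As $\varrho$ is even, also $U^h-V^h=h^2\mathcal O_2$. Hence the field $H^h-B^h(Z_0^h)_{3\times2}$, which is bounded in $L^2$, equals $h\mathcal O_2+h\nabla\mathcal O_2$. Multiplying it by $(B^h)^\T=B_0^\T+\e\mathcal O_2$ proves the first relation.

{\bf 2.} Let $\vec d=\frac{12}h\int x_3u^h(x',hx_3)\dd x_3$. From (\ref{Z}) we obtain, for $i=1,2$:
$$\vec d=R^h\vec n+\e h\mathcal O_2,\qquad\partial_i\vec d=R^h\partial_i\vec n+\e B^hZ_1^he_i+\e h\mathcal O_2.$$
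Thus $B^hZ_1^he_i\simeq(\partial_iA^h)\vec n$. Using (\ref{Asym}), its derivative, and the fact that $\partial_{ij}y_0$ is parallel to $\vec n$, we conclude:
$$(Z_1^h)_{ji}\simeq\langle\partial_jy_0,(\partial_iA^h)\vec n\rangle\simeq-\langle\partial_i(A^h\partial_jy_0),\vec n\rangle\simeq-\langle\partial_{ij}U^h,\vec n\rangle.\qedhere$$
\end{proof}

\section{A proof of Theorem \ref{teo1}: the layer at a flat generator}\label{sec3}

Fix a zero $s_0$ of order $m$ with $\beta\leq\beta^*(m)$. We may assume that $s_0=0$, $\gamma(0)=0$ and $\gamma'(0)=e_2$. Put $\tau_0=\tau(0)$ and define $\ell,\delta,\nu$ by:
\begin{equation}\label{scales}
\e=\ell^{m+3/2},\qquad\delta=\ell^{1/2},\qquad\nu=\lim_{h\to0}h\,\ell^{-m-4}.
\end{equation}
Then $h\leq\ell^{m+4}=\e\ell^{5/2}$. We have $\nu=1$ if $\beta=\beta^*(m)$, and $\nu=0$ otherwise.

The blow-up $f^\sharp(x,t)=\delta f(x,\ell t)$ preserves the $L^2$ norm. If $f\simeq0$, then $f^\sharp\to0$ in distributions, because $\e\ll\delta$ and $h\ll\ell$. Extending by zero and passing to a subsequence, let $(Z^h)^\sharp\rightharpoonup Z^\star$ weakly in $L^2(I\times\R\times(-\frac12,\frac12))$. The aim of this section is:

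\begin{lemma}\label{lemlayer}
There is $(\Phi,E)\in\mathcal A$ such that:
$$(Z_0^\star)_{11}=E,\qquad(Z_1^\star)_{2\times2}=-\Phi_{tt}\,e_2\otimes e_2,\qquad g\,\Phi_{xx}+\nu E_{tt}=\tau_0^2 .$$
\end{lemma}

Write $U^h=(\bar u,v)\in\R^2\times\R$ and $\gamma=(0,p,z)$. Then $z''=\kappa p'$, $z'=\mathcal O(|s|^{m+1})$ and $1-p'=\mathcal O(|s|^{2m+2})$. Fix an interval $I'\Subset I$ and $T>1$. On $Q_0=I'\times(-T,T)$ define:
$$w(x,t)=\ell^{-1}v(x,\ell t),\qquad g_h(t)=\ell^{-m}z''(\ell t).$$
We have $g_h\to g$ uniformly on $[-T,T]$, and in $\mathcal C^\infty$ away from $t=0$. Put $E=(Z_0^\star)_{11}$ and $N=-(Z_1^\star)_{22}$. Since $\vec n(\ell t)\to e_3$ uniformly, Lemma \ref{lemred} gives, weakly in $L^2(Q_0)$:
\begin{equation}\label{weaklims}
(\mathbb S^h_{11})^\sharp\rightharpoonup E,\qquad(\nabla^2v)^\sharp=\begin{bmatrix}\delta^3w_{xx}&\delta w_{xt}\\\delta w_{xt}&\delta^{-1}w_{tt}\end{bmatrix}\rightharpoonup-(Z_1^\star)_{2\times2}.
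\end{equation}

We first eliminate the in-plane displacement $\bar u$.

\begin{lemma}\label{lemeq}
There are fields $\mathbb T=\mathbb T^h$, bounded in $L^2(Q_0)$ and with $\mathbb T_{11}\rightharpoonup\nu E$, such that:
\begin{equation}\label{eqw}
\delta^{-1}g_hw_{xx}+\det\nabla^2w=-\partial_{tt}\mathbb T_{11}+2\delta^2\partial_{xt}\mathbb T_{12}-\delta^4\partial_{xx}\mathbb T_{22}\quad\mbox{ in }Q_0.
\end{equation}
\end{lemma}

\begin{proof}
On the strip $\Sigma=I'\times(-T\ell,T\ell)$, definition (\ref{strain}) reads:
\begin{equation}\label{split}
\begin{split}
(\nabla\bar u)_\sym+(\nabla z\otimes\nabla v)_\sym+\frac\e2\nabla v\otimes\nabla v
=h\mathbb S^h+(1-p')(e_2\otimes\nabla\bar u_2)_\sym-\frac\e2(\nabla\bar u)^\T\nabla\bar u.
\end{split}
\end{equation}
Let $v_\ell=v*\varrho_\ell$, so that $\|\nabla(v-v_\ell)\|_{L^4}+\ell\|\nabla^2v_\ell\|_{L^4}\leq C\ell^{1/2}$. By (\ref{split}), Lemma \ref{lemred} and $m\geq1$:
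$$\big\|\big(\nabla(\bar u+z\nabla v_\ell)\big)_\sym\big\|_{L^4(\Sigma)}\leq C\big(\ell^{m+3/2}+h^{1/2}+\e+\ell^{2m+2}\big)\leq C\ell^{5/2}.$$
Korn's inequality in $L^4(\Sigma)$ holds with the constant $C/\ell$, as one sees by chaining squares of size $\ell$. Also $\|\nabla(z\nabla v_\ell)\|_{L^4(\Sigma)}\leq C\ell^2$. Hence there is a constant skew matrix $\Xi$ such that $D=\nabla\bar u-\Xi$ obeys $\|D\|_{L^4(\Sigma)}\leq C\ell^{3/2}$.

The field $(\nabla\bar u)^\T\nabla\bar u-D^\T D$ is a symmetric gradient. The field $(1-p')(e_2\otimes\Xi^\T e_2)_\sym$ is off-diagonal and depends only on $s$. Both are annihilated by $\cc$, so (\ref{split}) yields:
$$z''v_{xx}+\e\det\nabla^2v=-\cc(h\mathbb S^h+r),\qquad r=(1-p')(e_2\otimes D^\T e_2)_\sym-\frac\e2D^\T D.$$
Here $\|r\|_{L^2(\Sigma)}\leq C\e\ell^3$. Dividing by $\e$ and rescaling gives (\ref{eqw}) with $\mathbb T=\e^{-1}\ell^{-5/2}(h\mathbb S^h+r)^\sharp$.
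\end{proof}

By (\ref{K}), we have $\langle\partial_sV,\vec n\rangle(x,0)=\alpha+\tau_0x$ for a constant $\alpha$. The next lemma gives rough bounds on the deviation of $w$ from this twist.

\begin{lemma}\label{lemapriori}
There are affine functions $a^h(x)$ such that $f=w-a^h-t(\alpha+\tau_0x)$ satisfies on $Q_0$:
\begin{equation}\label{apriori}
\|f\|\leq C\delta^{-1/3},\qquad|f|+|f_t|\leq C\delta^{-23/24},\qquad\|f_x\|\leq C\delta^{-2},\qquad\|f_t\|\to0.
\end{equation}
Moreover, $\mathfrak e^h=\delta^{-2}f_{tt}^2+\delta^2f_{xt}^2+\delta^6f_{xx}^2$ is bounded in $L^1(Q_0)$.
\end{lemma}

\begin{proof}
{\bf 1.} The bound on $\mathfrak e^h$ follows from (\ref{weaklims}). Since $U^h\rightharpoonup V$ in $W^{2,2}_{loc}$, the traces $v_s(\cdot,0)$ converge to $\alpha+\tau_0x$ in $L^2(I')$. Together with $\|f_{tt}\|\leq C\delta$, this gives $\|f_t\|\to0$. As $h$ is a power of $\delta$, the pointwise bound on $f_t$ follows from Lemma \ref{lemred} with $q$ large. We also note that, by the trace theorem:
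\begin{equation}\label{trace}
\|U^h(\cdot,s)\|_{L^6(I')}+\|\nabla U^h(\cdot,s)\|_{L^6(I')}\leq C\qquad\mbox{for all $s$ near }0.
\end{equation}

{\bf 2.} Applying $\cc$ to (\ref{strain}) gives the exact identity:
$$\kappa\,\langle U^h,\vec n\rangle_{xx}+\e\sum_{i=1}^3\det\nabla^2U^h_i=-h\,\cc\mathbb S^h.$$
Let $d=\ell^{5/6}$ and $\phi\in\mathcal C_c^\infty(1,2)$ with $\int\phi=1$. Put $\bar v(x)=d^{-1}\int\langle U^h,\vec n\rangle\phi(s/d)\dd s$. Testing the identity with $\zeta(x)\phi(s/d)/(d\,\kappa(s))$, where $\zeta\in\mathcal C_c^\infty(I')$, we obtain:
$$\Big|\int\bar v\,\zeta''\Big|\leq Cd^{-m}\big(\e d^{-1}+hd^{-5/2}\big)\|\zeta''\|\leq C\ell^{(m+4)/6}\|\zeta''\|\leq Cd\,\|\zeta''\|.$$
So $\bar v$ lies within $Cd$, in $L^2(I')$, of a bounded affine function, which we call $\ell a^h$. By (\ref{trace}), $\|v(\cdot,s)-\ell a^h\|_{L^2(I')}\leq Cd$ for all $|s|\leq2d$. This is the first bound in (\ref{apriori}). The inequality $\|\cdot\|_{L^\infty}\leq C\|\cdot\|_{L^2}^{5/8}\|\cdot\|_{W^{1,6}}^{3/8}$ on $I'$ gives $|v-\ell a^h|\leq C\ell^{25/48}$, which is the pointwise bound on $f$. The bound on $f_x$ is immediate from (\ref{trace}).
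\end{proof}

In terms of $f$, equation (\ref{eqw}) becomes:
\begin{equation}\label{eqf}
\delta^{-1}g_hf_{xx}+\det\nabla^2f-2\tau_0f_{xt}-\tau_0^2=-\partial_{tt}\mathbb T_{11}+2\delta^2\partial_{xt}\mathbb T_{12}-\delta^4\partial_{xx}\mathbb T_{22}.
\end{equation}
By (\ref{weakdet}), passing to the limit requires control of $f_x$ in $L^2$. Denote $Q_0^\times=Q_0\setminus\{t=0\}$.

\begin{lemma}\label{lemcacc}
For all rectangles $Q\Subset Q'\Subset Q_0^\times$ and all small $h$:
\begin{equation}\label{cacc}
\int_Qf_x^2\leq C_0\Big(\int_{Q'}\mathfrak e^h\Big)^2+C\int_{Q'}f^2+C\delta^{1/24}\Big(1+\int_{Q'}f_x^2\Big),
\end{equation}
where $C_0$ depends only on a lower bound for $|g|$ on $Q'$. Consequently:
\begin{equation}\label{cacc2}
\int_Qf_x^2\leq C\Big(1+\int_{Q'}f^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take $\zeta\in\mathcal C_c^\infty(Q',[0,1])$ equal to $1$ on $Q$, and put $\psi=\zeta^2$. Denote $M=\int_{Q'}\mathfrak e^h$ and $X=\|f_x\|_{L^2(Q')}$. We test (\ref{eqf}) with the smooth function $\delta\psi f$. The first term gives:
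$$\int g_hf_{xx}\psi f=-\int g_h\psi f_x^2+\frac12\int g_h\psi_{xx}f^2,$$
and $g_h$ has a fixed sign on $Q'$. The terms containing $\tau_0$ or $\mathbb T$ contribute at most $C\delta(1+\|f\|+X)$. Here we used that $\|f_{tt}\|+\delta^2\|f_{xt}\|+\delta^4\|f_{xx}\|\leq C\delta$.

For the determinant, (\ref{weakdet}) gives:
$$\int\psi f\det\nabla^2f=-\frac12\int(\psi f)_{tt}f_x^2-2(\psi f)_{xt}f_xf_t+(\psi f)_{xx}f_t^2 .$$
We expand the derivatives and use the identities:
$$\int\psi f_{xx}f_t^2=-2\int\psi f_{xt}f_xf_t-\int\psi_xf_xf_t^2,\qquad-2\int\psi f_{xt}f_xf_t=\int(\psi f_t)_tf_x^2 .$$
It follows that:
$$\Big|\int\psi f\det\nabla^2f+\frac32\int\psi f_{tt}f_x^2\Big|\leq C\int_{Q'}(|f|+|f_t|)(f_x^2+f_t^2)\leq C\delta^{-23/24}(1+X^2).$$
To bound the remaining cubic term, apply Ladyzhenskaya's inequality $\|\xi\|_{L^4}^2\leq2\|\xi\|\,\|\xi_x\|^{1/2}\|\xi_t\|^{1/2}$ to $\xi=\zeta f_x$. We have $\|f_{tt}\|_{L^2(Q')}\leq\delta M^{1/2}$, and each of $\delta^3\|\xi_x\|$ and $\delta\|\xi_t\|$ is at most $M^{1/2}+C\delta X$. The powers of $\delta$ cancel exactly:
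$$\delta\int\psi|f_{tt}|f_x^2\leq2\|\zeta f_x\|\,(M+C\delta X).$$
Absorbing $\|\zeta f_x\|$ proves (\ref{cacc}). To get (\ref{cacc2}), iterate (\ref{cacc}) $96$ times along nested rectangles between $Q$ and $Q'$, and recall that $\|f_x\|^2\leq C\delta^{-4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemlayer}]
{\bf 1.} Fix $\phi_1,\phi_2\in\mathcal C_c^\infty(0,1)$ with integrals equal to $1$ and with distinct first moments. Put $f_i(x)=\int f\phi_i\dd t$ and let $I''\Subset I'$. Test (\ref{eqf}) with $\zeta(x)\phi_i(t)/g_h(t)$, where $\zeta\in\mathcal C_c^\infty(I'')$, and use (\ref{weakdet}). For a fixed rectangle $Q\Subset Q_0^\times$ we get:
\begin{equation}\label{low}
\Big|\int f_i\,\zeta''\Big|\leq C\delta\Big(1+\int_Qf_x^2\Big)\|\zeta''\|_{L^\infty}.
\end{equation}
By (\ref{cacc2}) and (\ref{apriori}), $\int_Qf_x^2\leq C\delta^{-2/3}$. Hence there is an affine function $b^h(x)=\mathcal O(\delta^{-1/3})$ with:
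$$\|f_1-b^h\|_{L^1(I'')}\leq C\delta^{1/3},\qquad\|f_1-b^h\|_{W^{1,2}(I'')}\leq C\delta^{-1/3}.$$
The inequality $\|\cdot\|_{L^2}\leq C\|\cdot\|_{L^1}^{2/3}\|\cdot\|_{W^{1,2}}^{1/3}$ yields $\|f_1-b^h\|_{L^2(I'')}\leq C\delta^{1/9}$.

Replace $f$ by $f-b^h$ and $I'$ by $I''$. This preserves (\ref{apriori}) and (\ref{eqf}), and so also Lemma \ref{lemcacc} and (\ref{low}). Since $f_t\to0$, we now have $f\to0$ in $L^2(Q_0)$. By (\ref{cacc2}), $f_x$ is bounded in $L^2_{loc}(Q_0^\times)$. By (\ref{weaklims}):
$$(Z_1^\star)_{2\times2}=-Ne_2\otimes e_2\quad\mbox{and}\quad\delta^{-1}f_{tt}\rightharpoonup N\qquad\mbox{ in }Q_0.$$

{\bf 2.} Split $f=P+\hat f$, where $P$ is affine in $t$ and $\int\hat f\phi_i\dd t=0$ for $i=1,2$. The coefficients of $P$ are fixed linear combinations of $f_1$ and $f_2$. The bounds on $f_{tt}$ and $f_{xt}$ imply, for all $|t|<T$:
\begin{equation}\label{hatf}
\|\hat f(\cdot,t)\|_{L^2(I')}+\|\hat f_t(\cdot,t)\|_{L^2(I')}\leq C\delta,\qquad\|\hat f_x(\cdot,t)\|_{L^2(I')}\leq C\delta^{-1}.
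\end{equation}
Let $\Phi^\circ\in W^{2,2}_{loc}(\R,L^2(I))$ be the solution of $\Phi^\circ_{tt}=N$ with $\int\Phi^\circ\phi_i\dd t=0$. Then $\delta^{-1}\hat f\rightharpoonup\Phi^\circ$ weakly in $W^{2,2}((-T,T),L^2(I'))$. By (\ref{low}), the distributions $\delta^{-1}f_i''$ converge along a subsequence. Thus $\delta^{-1}f_{xx}\to\Psi$, where $\Psi-\Phi^\circ_{xx}$ is affine in $t$. After testing in $x$, this convergence is uniform in $t$.

{\bf 3.} Along a further subsequence, $f_x^2\rightharpoonup\mathfrak m$ and $\mathfrak e^h\rightharpoonup\mathfrak e$ as Radon measures on $Q_0^\times$. By (\ref{cacc}), every closed square $Q\subset Q_0^\times$ satisfies $\mathfrak m(Q)\leq C_0\,\mathfrak e(Q)^2$, with $C_0$ locally uniform. Cover a compact set that contains no atom of $\mathfrak e$ by the squares of a fine grid. The sum of $\mathfrak e(Q)^2$ over these squares tends to $0$ with the mesh size. Hence $\mathfrak m$ is purely atomic.

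Passing to the limit in (\ref{eqf}) by means of (\ref{weakdet}), we get:
\begin{equation}\label{limeq}
g\Psi-\tfrac12\partial_{tt}\mathfrak m+\nu E_{tt}=\tau_0^2\qquad\mbox{ in }Q_0^\times.
\end{equation}
Test this in $x$ with $\zeta\geq0$ and integrate twice in $t$. The projection of $\zeta\mathfrak m$ on the $t$-axis is then seen to be an $L^2_{loc}$ function, so it has no atoms. Therefore $\mathfrak m=0$, that is, $f_x\to0$ in $L^2_{loc}(Q_0^\times)$. In particular $P_x$ and $P_{xt}$ tend to $0$ in $L^2_{loc}(Q_0)$.

{\bf 4.} We extend (\ref{limeq}) across $t=0$. Let $\varphi=\zeta(x)\phi(t)\in\mathcal C_c^\infty(Q_0)$, with $\phi''=0$ near $0$. Then $\int\varphi_{tt}f_x^2\to0$ and $\int\varphi_{xx}f_t^2\to0$. Further:
$$\int\varphi_{xt}f_xf_t=\int\varphi_{xt}P_xf_t-\int(\varphi_{xt}P_t)_x\hat f+\int\varphi_{xt}\hat f_x\hat f_t .$$
The first two terms tend to $0$. In the third, the part $\{|t|>\eta\}$ tends to $0$, and by (\ref{hatf}) the part $\{|t|<\eta\}$ is at most $C\eta$. Thus $\int\varphi\det\nabla^2f\to0$, and the equation $g\Psi+\nu E_{tt}=\tau_0^2$ holds when tested with $\varphi$. The functions $\phi$ used above are dense in $W^{2,2}_0(-T,T)$, so this equation holds in all of $Q_0$.

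Finally, the equation gives:
$$\int\Psi\phi_i\dd t=\int\big(\tau_0^2\,\phi_i/g-\nu E\,(\phi_i/g)''\big)\dd t .$$
The right hand side belongs to $L^2(I)$ and does not depend on $Q_0$. Hence $\Psi=\Phi_{xx}$, where $\Phi-\Phi^\circ$ is affine in $t$, with coefficients in $W^{2,2}(I)$ that are independent of $Q_0$. As $Q_0$ is arbitrary, the lemma follows.
\end{proof}

\section{The end of proof of Theorem \ref{teo1} and the cell problem}\label{sec4}

\begin{proof}[Proof of Theorem \ref{teo1} (ii)]
Pass to a subsequence that realises the lower limit. Assume first that $\beta<\beta^*(m_j)$, so that $\nu=0$. For every $\zeta\in\mathcal C_c^\infty(I)$, Lemma \ref{lemlayer} gives:
$$g_j(t)\int\Phi\,\zeta''\dd x=\tau(s_j)^2\int\zeta .$$
The left hand side is continuous in $t$ and vanishes at $t=0$. Hence $\tau(s_j)=0$.

Let $\chi^h$ be the indicator function of $\{|Z^h|\leq h^{-1/2}\}$. Frame invariance and Taylor's expansion of $W$ yield:
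$$h^{-\beta}\mathcal E^h(u^h)\geq\frac12\int_{\Omega^1}\mathcal Q_3(\chi^hZ^h)-o(1).$$
Since $\|(1-\chi^h)Z^h\|_{L^1}\leq Ch^{1/2}=o(\delta)$, the factor $\chi^h$ changes neither the weak limit of $Z^h$ nor those of its blow-ups. Also, for any $Z$:
$$\frac12\int\mathcal Q_3(Z)\dd x_3\geq\frac12\mathcal Q_2\big((Z_0)_{2\times2}\big)+\frac1{24}\mathcal Q_2\big((Z_1)_{2\times2}\big).$$
Take finitely many $s_j$ with $\beta^*(m_j)=\beta$, and disjoint strips of a small fixed width around them. We use weak lower semicontinuity separately in each strip, after the blow-up, and in their complement. By Lemma \ref{lemlayer}, each strip contributes at least $\mathcal J(\Phi,E)\geq c(g_j)\tau(s_j)^4$. By Lemma \ref{lemred} we have $(Z_1^h)_{2\times2}\rightharpoonup-K$, so the complement contributes at least the integral of $\frac1{24}\mathcal Q_2(K)$ over it. It remains to shrink the strips and to exhaust the indices $j$.
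\end{proof}

Fix $\chi\in\mathcal C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. A particular competitor in (\ref{cell}) is:
$$E^0=\frac{t^2}2\chi(t),\qquad\Phi^0=\frac{x^2}2\cdot\frac{1-E^0_{tt}}{g(t)}.$$

\begin{lemma}\label{lemcell}
We have $0<c(g)<\infty$. For each $\eta>0$ there are $\hat\Phi\in\mathcal C_c^\infty(\bar I\times\R)$ and a function $\hat E$ with compact support in $\bar I\times\R$, such that:
$$g\,\hat\Phi_{xx}+\hat E_{tt}=0,\qquad\mathcal J(\Phi^0+\hat\Phi,E^0+\hat E)\leq c(g)+\eta.$$
\end{lemma}

\begin{proof}
{\bf 1.} Clearly $\mathcal J(\Phi^0,E^0)<\infty$. The functions $1,g,tg$ are linearly independent on $(0,\infty)$. So there is $\phi\in\mathcal C_c^\infty(0,\infty)$ with $\int\phi=1$ and $g\phi=\psi''$, where $\psi$ has compact support. For $\zeta\in\mathcal C_c^\infty(I)$ with $\int\zeta=1$, every competitor obeys:
$$1=\int\zeta''\psi\,\Phi_{tt}+\zeta\phi''E .$$
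Hence $c(g)>0$.

{\bf 2.} It remains to approximate, in the seminorm $\mathcal J^{1/2}$, a given $(\Phi,E)\in\mathcal A$ solving $g\Phi_{xx}+E_{tt}=0$. Replace it by $(\Phi(\theta x,t),\theta^2E(\theta x,t))$ with $\theta<1$ close to $1$, and mollify in $x$. We may thus assume that all its $x$-derivatives lie in $\mathcal A$.

Write $\Phi=\Phi^1+\Phi^2$ with $\Phi^1=\Phi(0,t)+x\Phi_x(0,t)$. The part $\Phi^1$ does not enter the constraint. From $\Phi^1_{tt}\in L^2$ we get $\Phi^1=o(|t|^{3/2})$ and $\Phi_t^1=o(|t|^{1/2})$ at infinity. So $\Phi^1$ may be replaced by $\chi(t/R)\Phi^1$ with $R$ large.

The second part satisfies $g\Phi^2=-\Theta_{tt}$, where $\Theta=\int_0^x\int_0E$. On the interval $(R,R+1)$, the functions $\vartheta=\Theta/g(R)$ obey:
$$\vartheta\to0,\qquad\Big(\frac{g(R)}g\vartheta_{tt}\Big)_{tt}=-\Phi^2_{tt}\to0\qquad\mbox{in }L^2,\mbox{ as }R\to\infty.$$
Since $g(R)/g\to1$ in $\mathcal C^\infty$ there, interpolation shows that $\vartheta\to0$ in $W^{4,2}((R,R+1),L^2(I))$. The same holds for the $x$-derivatives, and on $(-R-1,-R)$. Let $\chi_R$ be a cut-off equal to $1$ on $[-R,R]$, with fixed transition profiles in these two intervals. We may then replace $(\Phi^2,E)$ by $(-(\chi_R\Theta)_{tt}/g,\chi_RE)$.

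{\bf 3.} The pair now has compact support, so that $\int g\Phi_{xx}\dd t=\int tg\Phi_{xx}\dd t=0$. Mollify $\Phi$ in $t$. Restore these two conditions by adding a combination of two fixed test functions of $t$, with small smooth coefficients depending on $x$. Call the result $\hat\Phi$, and put $\hat E=-\int_{-\infty}^t\int_{-\infty}g\hat\Phi_{xx}$.
\end{proof}

\section{A proof of Theorem \ref{teo2}}\label{sec5}

By Theorem \ref{teo1}, it suffices to bound the upper $\Gamma$-limit by $\mathcal I_\beta(V)$ when this value is finite.

\medskip

{\bf 1.} The twist $\tau$ vanishes at all $s_j$ with $\beta^*(m_j)>\beta$. If there are infinitely many zeros, then it vanishes also at $s_\infty$, because $\sup m_j=\infty$ and $\tau$ is continuous. The truncations $(\mathrm{sgn}\,\tau)(|\tau|-\eta)_+$ vanish near all these points, converge to $\tau$ in $W^{1,2}$, and do not increase $|\tau(s_j)|$. The upper $\Gamma$-limit is lower semicontinuous. After mollifying, we may therefore assume that $\tau$ and $\mu$ are smooth, and that the zeros of $\kappa$ in $\mathrm{supp}\,\tau$ are finitely many $s_j$, all with $\beta^*(m_j)\leq\beta$.

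Call these zeros \emph{active}, and call an active zero \emph{critical} if $\beta^*(m_j)=\beta$. Near each active zero we drop the index $j$ from $m,g,\lambda$ and put:
\begin{equation}\label{scales2}
\ell=h^{1/(m+4)},\quad t=\frac{s-s_j}\ell,\quad\rho=|s-s_j|+\ell,\qquad\mbox{so that }\ \e\leq\ell^{m+3/2}.
\end{equation}
Equality holds at the critical zeros, and $\e=o(\ell^{m+3/2})$ at the others.

\medskip

{\bf 2.} We look for a surface with the metric $(1+\sigma)^2\mathrm dx^2+\mathrm ds^2$ and with the curvature $\Pi=\kappa\,e_2\otimes e_2+\nabla^2w$, where:
$$w=\sum_{n=1}^{n_0}\e^nw_n,\qquad\sigma=\sum_{n=2}^{n_0}\e^n\sigma_n,\qquad\nabla^2w_1=K.$$
The Gauss equation $\det\Pi+\sigma_{ss}=0$ holds at the order $\e^n$, for $n\geq2$, provided that:
\begin{equation}\label{rec}
\kappa\,\partial_{xx}w_n+\partial_{ss}\sigma_n=S_n,\qquad S_n=\sum_{i+k=n}\big(\partial_{xs}w_i\,\partial_{xs}w_k-\partial_{xx}w_i\,\partial_{ss}w_k\big).
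\end{equation}
In particular $S_2=\tau^2$. We solve (\ref{rec}) recursively by:
$$\sigma_n=\sum_{s_j\ \mathrm{active}}\chi(t)\int_{s_j}^s\!\int_{s_j}S_n,\qquad w_n=\frac1\kappa\int_0^x\!\int_0\big(S_n-\partial_{ss}\sigma_n\big).$$
The last integrand vanishes for $|t|\leq1$. It also vanishes outside the union of $\mathrm{supp}\,\tau$ and the layers $\{|t|\leq C\}$. So $w_n$ is well defined and smooth.

At $n=2$ and at each critical zero, before continuing the recursion, we add:
$$\tau(s_j)^2\,\ell^{-m}\,\hat\Phi(x,t)/\lambda(s)\ \mbox{ to }w_2,\qquad\tau(s_j)^2\,\ell^2\hat E(x,t)\ \mbox{ to }\sigma_2,$$
with $(\hat\Phi,\hat E)$ from Lemma \ref{lemcell}. By (\ref{order}), this preserves (\ref{rec}).

\medskip

{\bf 3.} Away from the active zeros, all $w_n$ are bounded with their derivatives. Near an active zero, induction on $n\geq2$ gives:
\begin{equation*}
\begin{split}
&|\partial_x^i\partial_s^kS_n|\leq C\rho^{-k-(n-2)(m+1)},\qquad|\partial_x^i\partial_s^kw_n|\leq C\rho^{1-k-(n-1)(m+1)},\\
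&|\partial_x^i\partial_s^k\sigma_n|\leq C\ell^{\,2-k-(n-2)(m+1)}\quad\mbox{for }k\leq2.
\end{split}
\end{equation*}
Here we use that $\partial_{xx}w_1=0$, so that the derivatives of $w_1$ of order at least two obey the same bounds. The functions $\sigma_n$ are supported in the layers.

By (\ref{scales2}), each successive order gains the factor $\e\rho^{-m-1}\leq\ell^{1/2}$. For $n_0$ large, we thus have $\det\Pi+\sigma_{ss}=o(\e h)$ uniformly. Also, $\Pi$ is bounded and $h(|\nabla^2w|+|\nabla^3w|)=o(\e)$. In each layer:
$$|\sigma|+|\sigma_x|+\ell|\sigma_s|\leq C\e^2\ell^2,\qquad|\Pi|\leq C\ell^m.$$
Since $\e^2\ell^{m+2}\leq\e h\,\ell^{m-1/2}$ and $\e^2\ell^3\leq\e h\,\ell^{1/2}$, we obtain:
\begin{equation}\label{resid}
\sup_{x\in I}\int_J\big(|\det\Pi+\sigma_{ss}|+|\sigma_s||\Pi|+|\sigma|+|\sigma_x|\big)\dd s=o(\e h).
\end{equation}

Put $(\Phi,E)=(\Phi^0+\hat\Phi,E^0+\hat E)$ at each critical zero. As functions of $(x,t)$, we have $\ell^mw_2\to\tau(s_j)^2\Phi$ locally in $\mathcal C^2$, and $\ell^{-2}\sigma_2\to\tau(s_j)^2E$ uniformly. The bounds above and dominated convergence yield, with errors $o(1)$ in $L^2(\omega)$:
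\begin{equation}\label{asympt}
\begin{split}
\frac{\nabla^2w}\e&=K+\sum_{s_j\ \mathrm{critical}}\tau(s_j)^2\ell^{-1/2}\Phi_{tt}(x,t)\,e_2\otimes e_2+o(1),\\
\frac\sigma{\e h}&=\sum_{s_j\ \mathrm{critical}}\tau(s_j)^2\ell^{-1/2}E(x,t)+o(1).
\end{split}
\end{equation}
The other active zeros contribute $\mathcal O(\e\ell^{-m-3/2})=o(1)$.

\medskip

{\bf 4.} We now construct the surface. Define the skew fields:
\begin{equation*}
\begin{split}
M_1&=\Pi_{11}\,e_3\wedge e_1+\Pi_{12}\,e_3\wedge e_2+\sigma_s\,e_1\wedge e_2,\\
M_2&=\Pi_{12}\,e_3\wedge e_1+\Pi_{22}\,e_3\wedge e_2 .
\end{split}
\end{equation*}
Since $\mathrm{curl}\,\Pi=0$, a direct calculation gives:
\begin{equation*}
\begin{split}
\mathcal R&=\partial_xM_2-\partial_sM_1+[M_1,M_2]\\
&=(\det\Pi+\sigma_{ss})\,e_2\wedge e_1+\sigma_s\Pi_{22}\,e_3\wedge e_1-\sigma_s\Pi_{12}\,e_3\wedge e_2.
\end{split}
\end{equation*}
Fix $\bar s\in J$. Define $B:\omega\to SO(3)$ and $y:\omega\to\R^3$ by solving $\partial_xB=BM_1$ and $\partial_xy=(1+\sigma)Be_1$ on the line $s=\bar s$, and then $\partial_sB=BM_2$ and $\partial_sy=Be_2$ in $\omega$. The field $\Delta=B^\T\partial_xB-M_1$ vanishes at $s=\bar s$, and:
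$$\partial_s\Delta=[\Delta,M_2]+\mathcal R,\qquad\partial_s\big(\partial_xy-(1+\sigma)Be_1\big)=B\Delta e_2-\sigma\Pi_{12}Be_3 .$$
As $M_2$ is skew, we have $|\Delta|\leq\int_J|\mathcal R|\dd s$. Thus (\ref{resid}) implies, uniformly in $\omega$:
\begin{equation}\label{frame}
B^\T\partial_xB=M_1+o(\e h),\qquad\partial_xy=(1+\sigma)Be_1+o(\e h).
\end{equation}

The frame $B_0$ solves the same system with $w=\sigma=0$. Let $R=BB_0^\T$. By (\ref{asympt}) and (\ref{dA}), $\e^{-1}R^\T\partial_iR\rightharpoonup\partial_iA$ weakly in $L^2$. We normalise $(y,B)$ by a rigid motion, so that the rotation nearest to $\fint R$ is $\exp(\e\fint A)$ and $\fint y=\fint(y_0+\e V)$. Then $\e^{-1}(R-Id_3)\rightharpoonup A$ in $W^{1,2}$, and hence $\e^{-1}(y-y_0)\to V$ in $W^{1,2}$.

\medskip

{\bf 5.} Choose $\vec a,\vec b\in\R^3$ and a linear map $H\mapsto\vec c(H)\in\R^3$ such that:
$$\mathcal Q_3(e_1\otimes e_1+\vec a\otimes e_2+\vec b\otimes e_3)=q_1,\qquad\mathcal Q_3\big(-H^*+\vec c(H)\otimes e_3\big)=\mathcal Q_2(H).$$
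Define:
$$u^h=y+x_3Be_3+B\Big(\vec a\int_{\bar s}^s\sigma+x_3\sigma\vec b+\frac{x_3^2}2\vec c(\nabla^2w)\Big).$$
By step 3 and (\ref{frame}), $V^h\to V$ in $W^{1,2}$, and uniformly in $\Omega^h$:
\begin{equation*}
\begin{split}
B^\T(\nabla u^h)G^{-1/2}=Id_3&+\sigma\,(e_1\otimes e_1+\vec a\otimes e_2+\vec b\otimes e_3)\\
&+x_3\big(-(\nabla^2w)^*+\vec c(\nabla^2w)\otimes e_3\big)+o(\e h).
\end{split}
\end{equation*}
The right hand side converges uniformly to $Id_3$. Taylor's expansion of $W$ gives:
$$h^{-\beta}\mathcal E^h(u^h)=\frac{q_1}2\int_\omega\Big(\frac\sigma{\e h}\Big)^2+\frac1{24}\int_\omega\mathcal Q_2\Big(\frac{\nabla^2w}\e\Big)+o(1).$$
The layer terms in (\ref{asympt}) concentrate on distinct generators, so all mixed products vanish in the limit. The energies therefore converge to:
$$\frac1{24}\int_\omega\mathcal Q_2(K)+\sum_{s_j\ \mathrm{critical}}\tau(s_j)^4\mathcal J(\Phi,E)\leq\mathcal I_\beta(V)+C\eta .$$
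Since $\eta>0$ in Lemma \ref{lemcell} is arbitrary, the proof is complete. \qed

\section{Proofs of Corollary \ref{cor3} and Theorem \ref{teo4}}\label{sec6}

\begin{proof}[Proof of Corollary \ref{cor3}]
Let $\mu=0$ and let $\tau$ be a bump function with $\tau(s_j)=1$, whose support contains no other zero of $\kappa$. The corresponding $\mathcal I_\beta(V)$ takes three different values for $\beta$ below, at, and above $\beta^*(m_j)$. So the $\Gamma$-limit changes at each $\beta^*(m_j)$.

In (i), the curvature is analytic and has a single zero, of order $2$, and $\beta^*(2)=\frac{19}6$. This exponent lies inside $(3,4)$, which contradicts the conjecture. For (ii), take $\kappa=|s|^m$ on $(-1,1)$ with $\beta^*(m)=\beta_0$.

For (iii) and (iv), let $J=(0,1)$ and $s_j=2^{-j}$. Take a locally finite partition of unity $\psi_j\in\mathcal C_c^\infty((0,1])$ with $\psi_j=1$ near $s_j$, and put:
$$\kappa=\sum_{j\geq1}c_j|s-s_j|^{m_j}\psi_j,$$
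where $c_j>0$ decrease sufficiently fast. If $m_j=2j$, then $\kappa$ is admissible and smooth on $\bar J$, which gives (iii). If $\{m_j\}$ enumerates the rationals in $(1,\infty)$, then $\kappa$ is admissible and $\mathcal C^1$. The exponents $\beta^*(m_j)$ are then dense in $(3,4)$, which gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo4}]
{\bf 1.} Let $J=(-1,1)$ and normalise all profiles by $\gamma(0)=0$ and $\gamma'(0)=e_2$. Let $V_\kappa$ be the infinitesimal isometry with $\tau=1$ and $\mu=0$ that vanishes at the origin together with its gradient. The map $\kappa\mapsto V_\kappa$ is continuous from $\mathcal C(\bar J)$ to $W^{1,2}$. Denote by $\mathcal D^h_\kappa$ the energy with the density $\dist^2(\cdot,SO(3))$. For uniformly bounded curvatures:
\begin{equation}\label{pert}
\mathcal D^h_{\tilde\kappa}(u)\leq C\big(\mathcal D^h_\kappa(u)+h^2\|\kappa-\tilde\kappa\|^2\big),\qquad\|y_0-\tilde y_0\|_{W^{1,2}}\leq C\|\kappa-\tilde\kappa\|.
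\end{equation}

Away from the critical exponents, the proofs of Theorems \ref{teo1} and \ref{teo2} use only two facts about $\e$. It lies between two fixed positive powers of $h$, and the ratio $\e/h^{(2m+3)/(2m+8)}$ tends to $0$ or to $\infty$. For finitely many zeros, these proofs therefore also apply along sequences $\beta_h$ converging to a non-critical exponent. Put $D_j=[2+\frac1j,4-\frac5j]$ for $j\geq3$, and note that $\beta^*(2j)>\max D_j$. Arguing by contradiction, we obtain the following two statements, with $C_1$ depending only on $L$.
\begin{itemize}
\item[(P)] Let $\tilde\kappa>0$ be smooth. For all small $h$ and all $\beta\in D_j$ there is $u^h$ with $\|V^h-V_{\tilde\kappa}\|_{W^{1,2}}\leq\frac1j$ and $\mathcal D^h_{\tilde\kappa}(u^h)\leq C_1h^\beta$, and with $\dist(\nabla u^h,SO(3))\leq\frac1j$ everywhere.
\item[(Q)] Let $\tilde\kappa$ be smooth, with a single zero at $0$, of order $2j$. For all small $h$, all $\beta\in D_j$ and all $u^h$ with $\|V^h\|_{W^{1,2}}+h^{-\beta}\mathcal D^h_{\tilde\kappa}(u^h)\leq j$, there is an infinitesimal isometry $\tilde V$ of $\tilde y_0$ whose twist $\tilde\tau$ obeys:
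$$\|V^h-\tilde V\|_{W^{1,2}}\leq\tfrac1j,\qquad\tilde\tau(0)=0,\qquad\|\tilde\tau\|^2_{W^{1,2}}\leq C_1\big(1+h^{-\beta}\mathcal D^h_{\tilde\kappa}(u^h)\big).$$
\end{itemize}

{\bf 2.} Start with $\kappa_3=1$. Given a smooth $\kappa_j>0$, choose $h_j<\frac1j$ for which (P) holds with $\kappa_j$. Let $\theta_j:\R\to[0,1]$ be smooth and equal to $1$ outside $(-1,1)$, with a single zero at $0$, of order $2j$. Put $\tilde\kappa_j=\kappa_j\,\theta_j(s/r_j)$. Choose $\tilde h_j<\frac1j$ for which (Q) holds with $\tilde\kappa_j$, and put $\kappa_{j+1}=\tilde\kappa_j+\eta_j$.

Here $r_j,\eta_j\in(0,2^{-j})$ are so small that $\kappa_j\leq2\kappa_j(0)$ on $(-r_j,r_j)$, and that the $L^2$ norm of each of the two modifications is at most $2^{-j}$ times every thickness chosen before it. Since $\kappa_{j+1}(0)=\eta_j$, both sequences converge uniformly to a continuous $\kappa$. This limit is smooth and positive for $s\neq0$, it is bounded by $\frac54$, and:
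\begin{equation}\label{close}
\|\kappa-\kappa_j\|\leq h_j,\qquad\|\kappa-\tilde\kappa_j\|\leq\tilde h_j.
\end{equation}
It defines a simple, strictly convex $\mathcal C^2$ arc.

{\bf 3.} Fix $\beta\in(2,4)$. Then $\beta\in D_j$ for large $j$, while $h=o(\e)$ and $h^4=o(h^\beta)$. Near $SO(3)$ we have $W\leq C\dist^2(\cdot,SO(3))$. Along $h=h_j$, the deformations in (P) therefore satisfy $\mathcal E^h(u^h)\leq Ch^\beta$ and $V^h\to V_\kappa$ for the shell with curvature $\kappa$, by (\ref{pert}) and (\ref{close}). So the lower $\Gamma$-limit at $V_\kappa$ is finite.

Suppose that such deformations also existed along $h=\tilde h_j$. By (\ref{pert}), (\ref{close}) and (Q), we would obtain $\tilde V_j\to V_\kappa$ in $W^{1,2}$, with twists $\tilde\tau_j$ bounded in $W^{1,2}(J)$ and vanishing at $0$. Denoting by $\vec n_j$ the corresponding normals, $\tilde\tau_j=\partial_x\langle\partial_s\tilde V_j,\vec n_j\rangle$ converges to $1$ in distributions, and hence uniformly. This contradiction shows that the upper $\Gamma$-limit at $V_\kappa$ is infinite.
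\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS} {\sc K. Bhattacharya, M. Lewicka and M. Sch\"affner}, {\em Plates with incompatible prestrain}, Arch. Ration. Mech. Anal. {\bf 221} (2016), pp.~143--181.

\bibitem{CY} {\sc L.-B. Chen and P.-F. Yao}, {\em Strain tensors and matching property on surfaces with the Gauss curvature changing sign}, arXiv:2111.15189.

\bibitem{FJMM} {\sc G. Friesecke, R. James, M.G. Mora and S. M\"uller}, {\em Derivation of nonlinear bending theory for shells from three-dimensional nonlinear elasticity by Gamma-convergence}, C. R. Math. Acad. Sci. Paris {\bf 336} (2003), pp.~697--702.

\bibitem{FJM02} {\sc G. Friesecke, R. James and S. M\"uller}, {\em A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. {\bf 55} (2002), pp.~1461--1506.

\bibitem{FJM06} {\sc G. Friesecke, R. James and S. M\"uller}, {\em A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence}, Arch. Ration. Mech. Anal. {\bf 180} (2006), pp.~183--236.

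\bibitem{HLP} {\sc P. Hornung, M. Lewicka and M.R. Pakzad}, {\em Infinitesimal isometries on developable surfaces and asymptotic theories for thin developable shells}, J. Elasticity {\bf 111} (2013), pp.~1--19.

\bibitem{Lew} {\sc M. Lewicka}, {\em Quantitative immersability of Riemann metrics and the infinite hierarchy of prestrained shell models}, Arch. Ration. Mech. Anal. {\bf 236} (2020), pp.~1677--1707.

\bibitem{LMP1} {\sc M. Lewicka, M.G. Mora and M.R. Pakzad}, {\em Shell theories arising as low energy $\Gamma$-limit of 3d nonlinear elasticity}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 9} (2010), pp.~253--295.

\bibitem{LMP2} {\sc M. Lewicka, M.G. Mora and M.R. Pakzad}, {\em The matching property of infinitesimal isometries on elliptic surfaces and elasticity of thin shells}, Arch. Ration. Mech. Anal. {\bf 200} (2011), pp.~1023--1050.

\bibitem{LP11} {\sc M. Lewicka and M.R. Pakzad}, {\em Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics}, ESAIM Control Optim. Calc. Var. {\bf 17} (2011), pp.~1158--1173.

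\bibitem{LP} {\sc M. Lewicka and M.R. Pakzad}, {\em The infinite hierarchy of elastic shell models: some recent results and a conjecture}, in: Infinite Dimensional Dynamical Systems, Fields Inst. Commun. {\bf 64}, Springer (2013); arXiv:0907.1585.

\bibitem{LRR} {\sc M. Lewicka, A. Raoult and D. Ricciotti}, {\em Plates with incompatible prestrain of high order}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 34} (2017), pp.~1883--1912.

\bibitem{Lions} {\sc P.-L. Lions}, {\em The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana {\bf 1} (1985), pp.~145--201.

\bibitem{Olb} {\sc H. Olbermann}, {\em Energy scaling law for a single disclination in a thin elastic sheet}, Arch. Ration. Mech. Anal. {\bf 224} (2017), pp.~985--1019.

\bibitem{RR} {\sc T. Randrup and P. R{\o}gen}, {\em Sides of the M\"obius strip}, Arch. Math. {\bf 66} (1996), pp.~511--521.

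\bibitem{TS} {\sc P.E. Tovstik and A.L. Smirnov}, {\em Asymptotic Methods in the Buckling Theory of Elastic Shells}, World Scientific (2001).

\bibitem{Yao} {\sc P.-F. Yao}, {\em Linear strain tensors on hyperbolic surfaces and asymptotic theories for thin shells}, SIAM J. Math. Anal. {\bf 51} (2019), pp.~1387--1435.

\end{thebibliography}

\end{document}
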